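\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\DeclareMathOperator{\Gal}{Gal}
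\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\title{Measures, the scarcity of Euler systems\\ and Kato's conjecture at $s=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Bullach, Burns, Daoud and Seo on Dirichlet $L$-series at $s=0$. These concern the Scarcity Conjecture over $\Q$ and imaginary quadratic fields, and Kato's equivariant Tamagawa number conjecture over totally real and imaginary quadratic fields. We encode each assertion in a single function on characters and show that this function is a $p$-adic measure. No theory of Euler limits is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Euler systems turn values of $L$-series into information about class groups, but very few of them are known. Coleman predicted that, for $\Gm$ over $\Q$, essentially all of them come from cyclotomic units (see \cite{BS,BDS}). In \cite{BBDS}, Bullach, Burns, Daoud and Seo extend this prediction to a `Scarcity Conjecture' over any number field, relate it to Kato's conjecture $\mathrm{eTNC}(\Gm)$ on leading terms at $s=0$, and prove two main theorems. This article gives a short proof of both.

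To state them, let $k$ be $\Q$ or an imaginary quadratic field, of discriminant $d_k$, and let $\cK$ be its maximal abelian extension in which the archimedean place splits. Given a $p$-adic place $\p$, write $k_\infty$ for the compositum of the $\Z_p$-extensions of $k$ unramified outside $\p$. We use the following hypothesis.
\begin{itemize}
\item[$(\mu_p)$] For some $\p\mid p$, and a cofinal set of finite extensions $E$ of $k$ in $\cK$, the unramified Iwasawa module of $Ek_\infty/E$ has $\mu$-invariant zero.
\end{itemize}
It always holds for $k=\Q$, by \cite{FW}. In general it holds for every $p$ outside the set $\cS^\mu_k$ that is excluded in \cite[\S\,6.3]{BBDS}.

\begin{thmintro}\label{A}
Let $k$ be $\Q$ or imaginary quadratic. Let $\cS$ be a finite set of primes that contains those dividing $2d_k$, and assume $(\mu_p)$ for all $p\notin\cS$. Set $\Z_\cS=\Z[1/\ell:\ell\in\cS]$. Then the symmetric $\Z_\cS$-integral Euler systems for $\cK/k$ are precisely the $\Z_\cS\lb\Gal(\cK/k)\rb$-multiples of the system of Stark units.
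\end{thmintro}

The terminology is recalled in Definition~\ref{es}.

\begin{thmintro}\label{B}
Let $K/k$ be a finite abelian extension of number fields and $p$ an odd prime.
\begin{itemize}
\item[(a)] If $k$ is totally real and $K$ is CM, the minus part of $\mathrm{eTNC}(\Gm)$ for $K/k$ holds at $p$.
\item[(b)] If $k$ is imaginary quadratic and satisfies $(\mu_p)$, then $\mathrm{eTNC}(\Gm)$ for $K/k$ holds at $p$.
\end{itemize}
\end{thmintro}

As in \cite{BBDS}, the arithmetic input is the work of Dasgupta and Kakde \cite{DK} in rank zero and Rubin's Euler system bound \cite{Ru00} in rank one. Neither says anything at a character with a trivial zero above $p$, and reaching those characters is the main difficulty. In \cite{BBDS} this is done with a theory of `Euler limits'. Its restriction sequence relies on Neukirch's theory of embedding problems, and its localisation sequence on a study of completions and derived limits. The proof also uses the cases of $\mathrm{eTNC}(\Gm)$ due to Nickel \cite{Ni} and to Burns and Greither \cite{BG}, and finiteness theorems of Gross--Kuz'min type. We need none of this.

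Our starting point is that the multiplier one is looking for exists from the outset as a function on characters. It therefore has only to be shown to be integral, which can be done one prime at a time. The one tool we use repeatedly is that there is no $p$-adic Haar measure on $\Z_p$ (Lemma~\ref{haar}). In rank one, Rubin's bound makes the multiplier a measure up to a denominator $g-1$, where $g$ is any element of the decomposition group at $\p$. That group has $\Z_p$-rank at least two, so the denominator cancels. The remaining characters are then reached with one auxiliary prime at a time.

Several ideas are taken from earlier work. From \cite{BBDS} come the rational multiplier of Lemma~\ref{rational}, the use of the class number formula, the reduction to $k=\Q$ when $p\mid d_k$, and the use of auxiliary fields in which $\p$ has large residue degree. Auxiliary primes were already used against trivial zeros by Wiles \cite{Wi}. The cancellation of denominators is the familiar argument that a pseudo-measure in the sense of Serre \cite{Se} on a group of rank two is a measure.

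For Theorem~\ref{B}\,(a), the closest work is the proof of Dasgupta, Kakde and Silliman \cite{DKS}, which is much shorter than that of \cite{BBDS} and also covers $p=2$. We follow them in starting from \cite[Th.~3.3]{DK}, rather than from its corollary used in \cite{BBDS}, and in passing to a limit in which Euler factors are non-zero-divisors. They construct `norm compatible families' from Ritter--Weiss presentations, extend these families to larger fields, and prove that extendable families lift. All three steps disappear here. What remains is one computation at tame places and a one-paragraph argument in a fixed cyclotomic extension.

Theorem~\ref{B}\,(b) also follows from the work of Bullach and Hofer \cite{BH} on the Mazur--Rubin--Sano conjecture. For $p>3$, Bullach and Burns \cite{BB} remove the hypothesis $(\mu_p)$ by developing Kolyvagin systems for Selmer complexes. An analogue of Theorem~\ref{A} for general $p$-adic representations is the subject of \cite{Rig}.

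In \S\,\ref{s2} we attach a distribution to Kato's conjecture, and in \S\,\ref{s3} we prove Theorem~\ref{B}\,(a). In \S\,\ref{s4} we deduce Theorems~\ref{A} and~\ref{B}\,(b) from a single integrality statement, which is proved in \S\,\ref{s5}.

We close this section with some notation. Throughout, $p$ is an odd prime and $\C$ is identified with $\C_p$ by an arbitrary isomorphism. For an abelian extension $F/k$ we set $G_F=\Gal(F/k)$, write $G_{F,v}$ for the decomposition group of a place $v$, and write $S(F)$ for the set of \emph{finite} places that ramify in $F$. The letters $E$ and $E'$ denote finite abelian extensions of $k$. Characters have finite order. For a character $\chi$, we write $k_\chi$ for the field it cuts out and $e_\chi$ for its idempotent. We set $\chi(v)=\chi(\Fr_v)$ if $\chi$ is unramified at $v$ and $\chi(v)=0$ otherwise, so $\chi(v)=1$ means that $v$ splits completely in $k_\chi$. Unit groups are written additively, and $\Fitt$ is the zeroth Fitting ideal.

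\section{Measures and Tamagawa numbers}\label{s2}

\subsection{Measures}

For a ring $R$, let $R\lb G_F\rb$ be the inverse limit of the rings $R[G_E]$ for $E\subseteq F$. An element $f=(f_E)_E$ of $\C_p\lb G_F\rb$ is a \emph{distribution}. It is the same thing as an arbitrary function $\chi\mapsto\chi(f)$ on the characters of $G_F$. It is a \emph{measure} if it lies in the compact ring $\Lambda_F=\Z_p\lb G_F\rb$. We call $g\in G_F$ \emph{large} if the orders of its images in the groups $G_E$ are divisible by arbitrarily high powers of $p$.

\begin{lem}\label{haar}
If $g\in G_F$ is large, then $g-1$ is a non-zero-divisor in $\Lambda_F$.
\end{lem}

\begin{proof}
Suppose $gx=x$ and let $E\subseteq E'\subseteq F$. Then $x_{E'}$ is fixed by the subgroup $H=\langle g\rangle\cap\Gal(E'/E)$ of $G_{E'}$, so its image $x_E$ is divisible by $|H|$. The index of $H$ in $\langle g\rangle$ is at most $[E:k]$. Letting $E'$ grow, we find $x_E=0$.
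\end{proof}

\begin{example}\label{circ}
Let $k^\circ$ be generated over $k$ by all roots of unity of order prime to $p$. At each $p$-adic place $v$ it gives the maximal unramified extension of $k_v$. Thus $v$ is unramified in $k^\circ$ and $\Fr_v$ is large in $G_{k^\circ}$.
\end{example}

\subsection{Kato's conjecture}

Let $S$ and $T$ be disjoint finite sets of finite places of $k$. Write $E_T^\times$ for the group of elements of $E^\times$ congruent to $1$ at all places above $T$, and consider the divisor map
\begin{equation}\label{div}
E_T^\times\longrightarrow{\bigoplus}_w\Z,
\end{equation}
where $w$ runs over the finite places of $E$ not above $S\cup T$. Its kernel is $\cO^\times_{E,S,T}$. We set $U_{E,S,T}=\Z_p\otimes\cO^\times_{E,S,T}$ and write $A_{E,S,T}$ for the $p$-part of the cokernel. For a set $\Sigma$ of places, $Y_{E,\Sigma}$ is the free $\Z_p$-module on the places of $E$ above $\Sigma$, and $X_{E,\Sigma}$ is its submodule of degree zero. Define $\theta_{E,S,T}(s)\in\C[G_E]$ by
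\[
\chi^{-1}\bigl(\theta_{E,S,T}(s)\bigr)=L(\chi,s)\prod_{v\in S}\bigl(1-\chi(v)\NN v^{-s}\bigr)\prod_{v\in T}\bigl(1-\chi(v)\NN v^{1-s}\bigr),
\]
and let $\theta^*_{E,S,T}$ be its leading term at $s=0$, taken character by character. If $T$ is disjoint from $S(E)$, we set $\delta_T=\prod_{v\in T}(1-\NN v\,\Fr_v^{-1})$.

Call a complex of $\Z_p[G_E]$-modules \emph{quadratic} if it is represented by a map $\phi\colon P\to P$, in degrees $0$ and $1$, with $P$ finitely generated and projective. Given a $\C_p[G_E]$-isomorphism $\rho\colon\C_p\ker\phi\to\C_p\coker\phi$, let $\phi_\rho$ be an automorphism of $\C_pP$ that lifts $\rho$ on $\C_p\ker\phi$ and equals $\phi$ on a complement. Then $\det\phi_\rho\in\C_p[G_E]^\times$ is independent of these choices. Changing the representative multiplies it by a unit of $\Z_p[G_E]$ that does not depend on $\rho$.

We say $(S,T)$ is \emph{admissible} if $S\supseteq S(E)$ and $E_T^\times$ is torsion-free. In that case let $C_{E,S,T}$ be the $p$-completion of the Weil-\'etale complex of \cite[\S\,2.2]{BKS16} for the sets $S\cup S_\infty$ and $T$, where $S_\infty$ is the set of archimedean places. It is quadratic, $H^0(C_{E,S,T})=U_{E,S,T}$, and there is an exact sequence
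\begin{equation}\label{h1}
0\to A_{E,S,T}\to H^1(C_{E,S,T})\to X_{E,S\cup S_\infty}\to0.
\end{equation}
Taking $\rho$ to be the regulator $u\mapsto-\sum_w\log|u|_w\cdot w$, we obtain a class
\[
\Omega_{E/k}=\theta^*_{E,S,T}/\det\phi_\rho\ \in\ \C_p[G_E]^\times/\Z_p[G_E]^\times .
\]
The conjecture $\mathrm{eTNC}(\Gm)$ for $E/k$ at $p$ asserts that $\Omega_{E/k}=1$, for every identification of $\C$ with $\C_p$ \cite[Conj.~3.1]{BKS16}. We use its standard formal properties (see \cite[Prop.~3.4]{BKS16} and \cite[Prop.~4.1]{BF01}).
\begin{itemize}
\item[(K1)] $\Omega_{E/k}$ is independent of $(S,T)$, and is the image of $\Omega_{E'/k}$ if $E\subseteq E'$.
\item[(K2)] If $k\subseteq k'\subseteq E$, the norm from $\C_p[G_E]$ to $\C_p[\Gal(E/k')]$ sends $\Omega_{E/k}$ to $\Omega_{E/k'}$.
\item[(K3)] $\Omega_{E/E}=1$. This is the analytic class number formula.
\end{itemize}
The maps $\Z_p[G_{E'}]^\times\to\Z_p[G_E]^\times$ are surjective. By (K1) we may therefore fix a distribution
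\[
\omega\in\C_p\lb G_{k^{\mathrm{ab}}}\rb^\times\quad\text{such that $\omega_E$ represents $\Omega_{E/k}$ for every $E$.}
\]
Kato's conjecture says that $\omega$ is an invertible measure.

\section{Rank zero}\label{s3}

In this section $k$ is totally real. For a CM extension, a superscript $-$ denotes the part on which complex conjugation acts as $-1$.

\subsection{Characters without a trivial zero above $p$}

Let $E$ be CM and set $R=\Z_p[G_E]^-$. Write $S(E)=S\sqcup W$, where $S$ consists of the $p$-adic places in $S(E)$. Choose a set $T_0$ of places prime to $p$ such that $(S(E),T_0)$ is admissible, and put $T=W\cup T_0$. Let $\mathrm{Sel}$ be the cokernel of the $\Z$-linear dual of (\ref{div}), with the contragredient action, and let $\#$ be the involution that inverts group elements.

\begin{thm}[{Dasgupta--Kakde \cite[Th.~3.3]{DK}}]\label{dk}
The ideal $\Fitt_R\bigl((\Z_p\otimes\mathrm{Sel})^-\bigr)$ is generated by the minus part of $\theta_{E,S,T}(0)^\#$.
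\end{thm}

To translate this into a statement about $\omega$, we move the places of $W$ from $T$ to $S$. For the corresponding step with Ritter--Weiss modules, see \cite{AK,DKS}.

\begin{prop}\label{generic}
There is a unit $u\in R^\times$ such that $\chi(\omega)=\chi(u)$ for every odd character $\chi$ of $G_E$ with $\chi(v)\neq1$ for all $p$-adic $v\in S(E)$.
\end{prop}

\begin{proof}
Let $\mathbb{G}_{m,T}\subseteq\Gm$ be the sheaf of units congruent to $1$ above $T$, and let $D$ be the minus part of the derived $p$-completion of $\RG_{\text{\'et}}(\cO_{E,S},\mathbb{G}_{m,T})$. The same construction for $(S(E),T_0)$ gives $C=C^-_{E,S(E),T_0}$. Indeed, the Weil-\'etale and \'etale complexes differ only by $\Q$-vector spaces and by archimedean terms, which have no minus part (cf.\ \cite[\S\,3]{BF98} and \cite[\S\,2.2]{BKS16}). Since $W$ is prime to $p$, Kummer theory and Shapiro's lemma put the localisation triangle in the form
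\begin{equation}\label{tri}
D\to C\to L={\bigoplus}_{v\in W}\RG(k_v,M)[1].
\end{equation}
Here $M=R(1)$, with Galois acting on $R$ through the inverse of the tautological character.

\emph{The complex $L$.} Fix $v\in W$. Let $I$ be the inertia group of $k_v$, let $I/I'\cong\Z_p$ be its maximal pro-$p$ quotient, with generator $t$, and let $\sigma$ be a Frobenius lift. Then $M_v=M^{I'}$ is a direct summand of $M$, and $\RG(I,M)$ is the complex $t-1\colon M_v\to M_v$. Frobenius acts on its two terms by
\[
a=\sigma\qquad\text{and}\qquad b=\sigma\cdot\frac{t^{1/\NN v}-1}{t-1},
\]
where the quotient is formed in $\Z_p\lb t-1\rb$. By Hochschild--Serre, $L$ is thus the cone of the map of quadratic complexes
\[
B_0={\bigoplus}_{v\in W}\bigl[M_v\xrightarrow{1-a}M_v\bigr]\ \xrightarrow{\ t-1\ }\ B_1={\bigoplus}_{v\in W}\bigl[M_v\xrightarrow{1-b}M_v\bigr].
\]
If $\chi$ is unramified at $v$, then $e_\chi\C_pM_v$ is a line on which $a=\chi(v)^{-1}\NN v$ and $b=\chi(v)^{-1}$. If $\chi$ is ramified at $v$, then $t-1$ is invertible on this space (which may be zero), so $a=b$ on it. Every eigenvalue of $a$ is $\NN v$ times a root of unity, so $\C_pB_0$ is acyclic.

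\emph{The complex $D$.} We have $H^{-1}(L)=0$, and $H^1(C)$ surjects onto $H^1(L)=Y^-_{E,W}$. By (\ref{tri}), $D$ is perfect, has Euler characteristic zero, is acyclic outside degrees $0$ and $1$, and has torsion-free $H^0$. So it is represented by a map $\eta\colon R^n\to R^n$.

The group $H^0(\mathrm{RHom}_{\Z_p}(D,\Z_p))$ depends only on the truncation of $\RG_{\text{\'et}}(\cO_{E,S},\mathbb{G}_{m,T})$ in degrees $\le1$. By Hilbert's Theorem~90 this truncation is (\ref{div}), a complex of free abelian groups with finitely generated cohomology. Hence $(\Z_p\otimes\mathrm{Sel})^-$ is the cokernel of the $\Z_p$-dual of $\eta$, and its Fitting ideal is generated by $(\det\eta)^\#$. As $R$ is semilocal, Theorem~\ref{dk} gives
\begin{equation}\label{eta}
\theta_{E,S,T}(0)^-=u_1\det\eta\quad\text{with }u_1\in R^\times.
\end{equation}

\emph{The comparison.} Let $\chi$ be as in the statement. Then $\chi(\theta_{E,S,T}(0))\neq0$, so $e_\chi\C_pD$ is acyclic, and the $\chi$-parts of $\C_pC$, $\C_pL$ and $\C_pB_1$ are identified. Their cohomology comes from the places $v\in W$ with $\chi(v)=1$. At such a place both terms of the summand of $e_\chi\C_pB_1$ are $H^1(I,\C_p(1))=\C_p$. They are identified with $H^1(k_v,\C_p(1))$ by the valuation and with $H^2(k_v,\C_p(1))$ by the invariant map, so $\rho$ is multiplication by $\log\NN v$ on this summand. (These identifications do not involve $E$. They are the ones used to add an unramified place to $S$ in (K1).)

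The homotopy fibre product of $C$ and $B_1$ over $L$ is an extension of $C$ by $B_0$, and also of $B_1$ by $D$. It therefore has two block triangular quadratic representatives. Comparing their determinants, with $\phi$ representing $C$, gives a unit $u_2\in R^\times$, independent of $\chi$, such that
\[
\chi(\det\phi_\rho)=\chi(u_2\det\eta)\prod_{v\in W}\frac{\bigl(1-\chi^{-1}(v)\NN v^{-s}\bigr)^*}{1-\chi^{-1}(v)\NN v},
\]
where $*$ denotes the leading term at $s=0$. The product is exactly $\chi(\theta^*_{E,S(E),T_0})/\chi(\theta_{E,S,T}(0))$. By (\ref{eta}), the representative $\theta^*_{E,S(E),T_0}/\det\phi_\rho$ of $\Omega_{E/k}$ thus has value $\chi(u_1/u_2)$ at $\chi$. It differs from $\omega_E$ by a unit.
\end{proof}

\subsection{The proof of Theorem~\ref{B}\,(a)}

Let $E$ be CM. Every finite extension of $E$ in $Ek^\circ$ is CM and is ramified over $k$ at the same $p$-adic places as $E$. By Proposition~\ref{generic} and compactness, there is a unit $u^E$ of $\Lambda^-_{Ek^\circ}$ such that, for odd characters $\psi$ of $G_{Ek^\circ}$,
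\begin{equation}\label{uE}
\psi(u^E)=\psi(\omega)\quad\text{whenever $\psi(v)\ne1$ for all $p$-adic $v\in S(E)$.}
\end{equation}
Now let $\chi$ be any odd character of $G_K$, and take $E=k_\chi$. Let $x\in\Lambda^-_{Ek^\circ}$ be the difference between $u^E$ and the image of $u^K$. By Example~\ref{circ} we can choose a large element $g_v\in G_{Ek^\circ,v}$ for each $v\mid p$. By (\ref{uE}) for $E$ and for $K$, every character vanishes on $x\prod_{v\mid p}(g_v-1)$. Hence $x=0$, by Lemma~\ref{haar}. Since $\chi$ is ramified at every place of $S(E)$, we obtain
\[
\chi(\omega)=\chi(u^E)=\chi(u^K).
\]
This holds for all odd $\chi$, so $\omega_K^-$ is the image of the unit $u^K$. \qed

\section{Rank one}\label{s4}

From now on $k$ is $\Q$ or imaginary quadratic, and $E$, $E'$ and $F$ denote subfields of $\cK$. We set $G=G_\cK$ and $\Lambda=\Lambda_\cK$, regard $\omega$ as a distribution on $G$, and fix an archimedean place $w_\infty$ of $\cK$.

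\subsection{Euler systems}

A \emph{level} is a pair $(E,S)$ in which $S\supseteq S(E)$ is a non-empty finite set of finite places.

\begin{definition}\label{es}
An \emph{Euler system} is a family of elements $c_{E,S}\in\C_p\otimes\cO_{E,S}^\times$, indexed by levels, such that
\begin{equation}\label{rel}
\NN_{E'/E}(c_{E',S'})=\Bigl({\prod}_{v\in S'\setminus S}(1-\Fr_v^{-1})\Bigr)c_{E,S}\qquad(E\subseteq E',\ S\subseteq S').
\end{equation}
It is \emph{symmetric} if $\ord_v(c_{k,\{v\}})$ is independent of $v$. For $\mathcal{R}=\Z$, $\Z_\cS$ or $\Z_p$, it is \emph{$\mathcal{R}$-integral} if $\delta_Tc_{E,S(E)}\in\mathcal{R}\otimes\cO^\times_{E,S(E),T}$ whenever $S(E)\ne\emptyset$ and $T$ is non-empty, disjoint from $S(E)$ and prime to the number of roots of unity in $E$.
\end{definition}

\begin{rk}
Since $\cO_k^\times$ is finite, for each level $(E,S)$ there is a ray class field $E'\supseteq E$ with $S(E')=S$. To give an Euler system is therefore the same as to give the elements $c_{E,S(E)}$, for $S(E)\neq\emptyset$, subject to (\ref{rel}). This is the convention of \cite[\S\,2]{BBDS}. The further congruence condition imposed there is empty once $2d_k$ is inverted.

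Call $T$ \emph{auxiliary} for $S$ if $T=\{\ft\}$ with $\ft\notin S$ and $\ft\nmid6p$. Such a place is unramified in $E'$, and so is prime to the number of roots of unity in $E'$. Taking norms from $E'$, we see that a $\Z_p$-integral system satisfies
\begin{equation}\label{int}
\delta_Tc_{E,S}\in U_{E,S,T}\quad\text{for every level $(E,S)$ and every auxiliary $T$.}
\end{equation}
\end{rk}

The dimension $r_S(\chi)$ of $e_\chi(\C_p\otimes\cO^\times_{E,S})$ is $|S|$ if $\chi=1$, and is $1+|\{v\in S:\chi(v)=1\}|$ otherwise. It is also the order of vanishing of $\chi(\theta_{E,S,\emptyset}(s))$ at $s=0$. For each character $\chi$ of $G$ we fix a level $(k_\chi,S_\chi)$ with $r_{S_\chi}(\chi)=1$. To obtain one, add to $S(k_\chi)$ a single place $v$, chosen with $\chi(v)\neq1$ if $\chi\ne1$.

The system $\varepsilon$ of Stark units is defined by
\[
\rho(\varepsilon_{E,S})=\theta'_{E,S,\emptyset}(0)\cdot(w_\infty-w_0),
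\]
where $w_0$ is any place above $S$. It satisfies (\ref{rel}), and $e_\chi\varepsilon_{E,S}\ne0$ exactly when $r_S(\chi)=1$. It is symmetric because $\ord_v(\varepsilon_{k,\{v\}})=-\zeta_k(0)$. It is $\Z$-integral by Stark's theorem on cyclotomic and elliptic units (see \cite[Ch.~IV, Prop.~3.9]{Ta} and \cite[Prop.~2.5]{Ru96}).

\begin{lem}\label{rational}
If $c$ is a symmetric Euler system with every $c_{E,S}$ in $\Q\otimes\cO^\times_{E,S}$, then $c=a\varepsilon$ for some $a\in\Q\lb G\rb$.
\end{lem}

\begin{proof}
For each $\chi$ there is a unique $a_\chi\in\C_p$ such that $d=c-a_\chi\varepsilon$ satisfies $e_\chi d_{k_\chi,S_\chi}=0$. We claim that $e_\chi d_{E,S}=0$ at every level with $E\supseteq k_\chi$. The norm to $k_\chi$ is injective on $\chi$-parts, so we may take $E=k_\chi$. If $\chi\ne1$, then (\ref{rel}) shows that $e_\chi d_{E,S\cup S_\chi}$ vanishes, and also that it equals $e_\chi d_{E,S}$ times a non-zero scalar. If $\chi=1$, the claim follows from symmetry when $|S|=1$, and from (\ref{rel}) when $|S|>1$.

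So there is a unique distribution $a$ with $c=a\varepsilon$, given by $\chi(a)=a_\chi$. By uniqueness, its coefficients are fixed by every automorphism of $\C_p$, and are therefore rational.
\end{proof}

\subsection{The algebraic Euler system}

We now consider the Euler system $z=\omega^{-1}\varepsilon$. Let $(E,S)$ be a level, let $(S,T)$ be admissible and set $R=\Z_p[G_E]$. Since $S\neq\emptyset$, the sequence (\ref{h1}) gives a surjection from $H^1(C_{E,S,T})$ onto the free module $Y_{E,S_\infty}=Rw_\infty$. So $C_{E,S,T}$ has a representative
\begin{equation}\label{rep}
R^{n+1}\xrightarrow{\ \phi=(0,\psi)\ }Rw_\infty\oplus R^n
\end{equation}
in which the first projection induces that surjection. The next lemma is the rank-one case of a computation in \cite[Th.~5.14]{BKS16}.

\begin{lem}\label{minors}
For any such representative, the vector $\mathbf m\in\ker\psi=U_{E,S,T}$ of signed maximal minors of $\psi$ generates $R\,\delta_Tz_{E,S}$. In particular, $z$ is $\Z_p$-integral.
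\end{lem}

\begin{proof}
We check that $\delta_T\varepsilon_{E,S}=(\theta^*_{E,S,T}/\det\phi_\rho)\,\mathbf m$ on each $\chi$-part. If $r_S(\chi)>1$, then $\psi$ has rank less than $n$ and both sides vanish. If $r_S(\chi)=1$, then $\phi_\rho=(\ell,\psi)$ for a linear form $\ell$ whose restriction to the line $\ker\psi$ is the coefficient of $w_\infty$ in $\rho$. Expanding along the first row gives $\ell(\mathbf m)=\det\phi_\rho$, while $\ell(\delta_T\varepsilon_{E,S})=\theta^*_{E,S,T}$ by definition.
\end{proof}

\subsection{Statement of the integrality theorem}

\begin{thm}\label{main}
Assume $(\mu_p)$, and let $f$ be a distribution on $G$ such that $fz$ is $\Z_p$-integral. If $p\mid d_k$, assume also that the image of $f$ on $G_{k(\mu_{p^\infty})}$ is a measure. Then $f$ is a measure.
\end{thm}

This will be proved in \S\,\ref{s5}. We first deduce the remaining results of the Introduction.

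\begin{proof}[Proof of Theorem~\ref{B}\,(b)]
We show that $\omega\in\Lambda^\times$, allowing also $k=\Q$. It suffices to show that $\omega\in\Lambda$. For then the norm of each $\omega_E$ to $\Z_p$ is a unit, by (K2) and (K3), and so $\omega_E$ is a unit.

The system $\omega z=\varepsilon$ is integral, so Theorem~\ref{main} applies to $f=\omega$ if $p\nmid d_k$. In particular it applies for every odd $p$ if $k=\Q$. Together with Theorem~\ref{B}\,(a), this gives $\Omega_{N/\Q}=1$ for every finite abelian extension $N$ of $\Q$. Now let $k$ be imaginary quadratic with $p\mid d_k$. Taking $N=k(\mu_{p^n})$, we get $\Omega_{N/k}=1$ for all $n$ from (K2). So Theorem~\ref{main} applies in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Every $\Z_\cS\lb G\rb$-multiple of $\varepsilon$ is symmetric and $\Z_\cS$-integral. Conversely, let $c$ have these properties, and write $c=a\varepsilon$ with $a\in\Q\lb G\rb$ as in Lemma~\ref{rational}. Let $p\notin\cS$. Since $c=a\omega z$, Theorem~\ref{main} gives $a\omega\in\Lambda$, and we have just seen that $\omega\in\Lambda^\times$. The coefficients of $a$ are therefore rational numbers that lie in $\Z_p$ for all $p\notin\cS$. Hence $a\in\Z_\cS\lb G\rb$.
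\end{proof}

\section{The proof of Theorem~\ref{main}}\label{s5}

Put $c=fz$, fix $\p$ as in $(\mu_p)$, and write $G_\p$ for its decomposition group in $G$. By class field theory, $G_{k_\infty}\cong\Z_p^d$ with $d=[k_\p:\Q_p]$, the inertia group of $\p$ in $G_{k_\infty}$ is open, and $\Fr_v$ is large in $G_{k_\infty}$ for every finite place $v\ne\p$.

\subsection{Iwasawa theory}

Let $F$ be a finite extension of $k_\infty$, let $S=S(F)$ and let $T=\{\ft\}$ be auxiliary for $S$. On modules, a subscript $F$ denotes the inverse limit over $E\subset F$. By (\ref{int}) we have elements
\[
c_F=(\delta_Tc_{E,S})_E\qquad\text{and}\qquad z_F=(\delta_Tz_{E,S})_E
\]
of $U_{F,S,T}$. The complexes $C_{E,S,T}$ arise by base change from a single quadratic complex over $\Lambda_F$ (cf.\ \cite[\S\,3]{BKS17}). We can thus take the maps $\psi$ in (\ref{rep}) to be the reductions of one map $\Lambda_F^{n+1}\to\Lambda_F^n$, with kernel $U_{F,S,T}$. Writing $Z$ for its cokernel, we have exact sequences
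\begin{gather}
0\to A_{F,S,T}\to Z\to X_{F,S}\to0,\label{Z}\\
0\to U_{F,S,T}\to U_{F,S,\emptyset}\to\Lambda_F/(\delta_T)\to A_{F,S,T}\to A_{F,S,\emptyset}\to0.\label{T}
\end{gather}
Here $\Lambda_F/(\delta_T)$ is the limit of the groups $\Z_p\otimes(\cO_E/\ft)^\times$, and $X_{F,S}$ is a submodule of $\bigoplus_{v\in S}\Z_p\lb G_F/G_{F,v}\rb$.

Let $\Gamma\cong\Z_p^d$ be an open subgroup of $G_F$. Each of the modules $\Lambda_F/(\delta_T)$ and $\Z_p\lb G_F/G_{F,v}\rb$ is killed by an element $\gamma-j$ with $1\ne\gamma\in\Gamma$ and $j\in\Z$. So each is torsion over $\Z_p\lb\Gamma\rb$, with $\mu$-invariant zero. The module $A_{F,S,\emptyset}$ is a quotient of the unramified Iwasawa module, which is torsion \cite{Gr}. Hence $Z$ is torsion, and by $(\mu_p)$ it has $\mu$-invariant zero for a cofinal set of $F$.

By Lemma~\ref{minors} and compactness, the coordinates of $z_F$ in $\Lambda_F^{n+1}$ generate the ideal $I=\Fitt(Z)$. As $Z$ is torsion, $z_F$ is a basis of $U_{F,S,T}$ over the total quotient ring of $\Lambda_F$. There is thus a unique element $\lambda_F$ of that ring with
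\[
c_F=\lambda_Fz_F,
\]
and the coordinates of $c_F$ generate the ideal $\lambda_FI\subseteq\Lambda_F$. The elements $\delta_T$ are non-zero-divisors, and by Lemma~\ref{haar} so are the Euler factors at places other than $\p$. Since $c$ and $z$ both satisfy (\ref{rel}), it follows that $\lambda_F$ is independent of $T$, and that it maps to $\lambda_{F'}$ whenever $k_\infty\subseteq F'\subseteq F$.

\begin{thm}[Rubin]\label{rubin}
Let $\fP$ be a height-one prime of $\Lambda_F$ with $p\notin\fP$. Then every $\Lambda_{F,\fP}$-linear form on $(U_{F,S,\emptyset})_\fP$ sends $c_F$ into $\Fitt(A_{F,S,\emptyset})_\fP$.
\end{thm}

This is \cite[Th.~2.3.3]{Ru00} in our notation. To see this, write $G_F=H\times\Z_p^d$ with $H=\Gal(F/k_\infty)$, and let $\xi$ be the character by which $H$ acts on the discrete valuation ring $\Lambda_{F,\fP}$. Let $E$ run over the fields unramified at $\ft$ and at the $p$-adic places outside $S$. The elements $\delta_Tc_{E,S\cup S(E)}$ then form an Euler system for $\Z_p(1)$ in the sense of \cite[Def.~2.1.1]{Ru00}, with $\mathcal N=p\ft\prod_{v\in S}v$. It can be twisted by $\xi^{-1}$ \cite[Prop.~2.4.2]{Ru00}. Rubin's hypotheses hold because the representation has rank one and $k$ is $\Q$ or imaginary quadratic. After inverting $p$, Kummer theory and class field theory identify his modules $H^1_\infty$ and $X_\infty$ with the $\xi$-parts of $U_{F,S,\emptyset}$ and $A_{F,S,\emptyset}$. (The places other than $\p$ have infinite residue degree in $k_\infty$, so adding them to $S$ or removing them changes neither module.)

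\begin{prop}\label{pseudo}
For every $g\in G_\p$ one has $(g-1)\lambda_F\in\Lambda_F$.
\end{prop}

\begin{proof}
Enlarging $F$, we may assume that $Z$ has $\mu$-invariant zero. The ring $\Lambda_F$ is Cohen--Macaulay, so it suffices to check the claim at each height-one prime $\fP$. If $p\in\fP$, then $Z_\fP=0$ and $I_\fP=\Lambda_{F,\fP}$, so the claim follows from $\lambda_FI\subseteq\Lambda_F$.

Suppose $p\notin\fP$, and let $H$ and $\xi$ be as above. Replacing $F$ by the fixed field of $\ker\xi$ changes neither $\Lambda_{F,\fP}$ nor the image of $\lambda_F$ in its fraction field. So we may assume $\xi$ is faithful. Each $v\in S\setminus\{\p\}$ has a non-trivial inertia group inside $H$, so $\Z_p\lb G_F/G_{F,v}\rb_\fP=0$. Hence $(X_{F,S})_\fP$ embeds in $\Z_p\lb G_F/G_{F,\p}\rb_\fP$. It is therefore cyclic and killed by $g-1$.

We may choose $T$ with $\delta_T\notin\fP$. For otherwise Chebotarev's theorem shows that the Galois group acts on $\Lambda_F/\fP$ by the cyclotomic character. Then $\Lambda_F/\fP=\Z_p$, so $d=1$ and $\mu_{p^\infty}\subset F$. This is impossible: if $d=1$, then either $F$ is real, or $k$ has a second $p$-adic place and that place is finitely ramified in $F$.

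With this choice, (\ref{T}) shows that $T$ affects neither $U$ nor $A$ at $\fP$. Put $J=\Fitt(A_{F,S,\emptyset})_\fP$. Applying Theorem~\ref{rubin} to the coordinate forms gives $\lambda_FI_\fP\subseteq J$, and (\ref{Z}) gives $(g-1)J\subseteq I_\fP$. Thus $(g-1)\lambda_F$ preserves the non-zero ideal $I_\fP$ of a discrete valuation ring, and so belongs to that ring.
\end{proof}

\subsection{Cancelling the denominator}

\begin{prop}\label{hartogs}
There is a measure $\lambda\in\Lambda$ with $\chi(\lambda)=\chi(f)$ whenever $\chi(\p)\ne1$.
\end{prop}

\begin{proof}
For $g\in G_\p$, Proposition~\ref{pseudo} gives a measure $h_g=((g-1)\lambda_F)_F\in\Lambda$. Suppose $\chi(\p)\neq1$, and take $F=k_\chi k_\infty$. Then $r_{S(F)}(\chi)=1$, so the equality $h_gz_F=(g-1)c_F$, projected to $k_\chi$, gives
\begin{equation}\label{hg}
\chi(h_g)=(\chi(g)-1)\chi(f).
\end{equation}
It follows that
\begin{equation}\label{koszul}
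(g'-1)h_g=(g-1)h_{g'}\qquad\text{for all }g,g'\in G_\p,
\end{equation}
because both sides vanish at the characters with $\chi(\p)=1$.

Choose a large element $\gamma$ of the inertia group at $\p$, and a Frobenius lift $\gamma'\in G_\p$. The field $k^\circ\cap\cK$ is fixed by $\gamma$ and has index at most two in $k^\circ$. So by Example~\ref{circ}, $\gamma'$ remains large in $G/\overline{\langle\gamma\rangle}$. By Lemma~\ref{haar}, $\gamma'-1$ is thus a non-zero-divisor in $\Lambda/(\gamma-1)$. Now (\ref{koszul}) for the pair $(\gamma,\gamma')$ shows that $h_\gamma=(\gamma-1)\lambda$ with $\lambda\in\Lambda$. Cancelling $\gamma-1$ in (\ref{koszul}) for the pair $(g,\gamma)$ then gives $h_g=(g-1)\lambda$ for every $g\in G_\p$. The result follows from (\ref{hg}) on choosing $g$ with $\chi(g)\ne1$.
\end{proof}

\subsection{Auxiliary primes}

We write $k(\q)$ for the ray class field of $k$ modulo a finite place $\q$.

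\begin{lem}\label{cheb}
Suppose $k_\chi\not\subset k(\mu_{p^\infty})$. Then there is $\sigma\in G_{k_\chi}$ with $\chi(\sigma)\ne1$ and the following property. For every $n$ there are infinitely many $\q$ such that $\Fr_\q=\sigma$ and the residue degree of $\p$ in $k(\q)$ is divisible by $p^n$.
\end{lem}

\begin{proof}
Let $\pi$ generate a positive power of $\p$, and put $k'=k(\mu_{p^\infty})$. The kernel of $k^\times/p^m\to k'^\times/p^m$ is $H^1(G_{k'},\mu_{p^m})$. This group is killed by $\kappa(g)-1$ for all $g\in G_{k'}$, where $\kappa$ is the cyclotomic character, so its exponent is bounded independently of $m$. The order of $\pi$ in $k^\times/p^m$ is unbounded. We can therefore fix $m$ such that $\alpha=\pi^{1/p^m}\notin k'$.

A group is not the union of two proper subgroups, so some $\sigma\in\Gal(\overline k/k')$ satisfies both $\chi(\sigma)\ne1$ and $\sigma\alpha\ne\alpha$. By Chebotarev's theorem, infinitely many $\q\nmid p$ have Frobenius conjugate to $\sigma$ in $k_\chi(\mu_{p^{n+m}},\alpha)$. For these, $(\cO_k/\q)^\times$ is cyclic of order divisible by $p^{n+m}$, and $\pi$ is not a $p^m$-th power in it. So $p^{n+1}$ divides the order of $\pi$ modulo $\q$. Since $p^2\nmid|\cO_k^\times|$, the order of $(\pi)$ in the ray class group modulo $\q$ is divisible by $p^n$. The same is then true of $\p$.
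\end{proof}

\subsection{The end of the proof}

The system $z$ is $\Z_p$-integral, so we may replace $f$ by $f-\lambda$, with $\lambda$ as in Proposition~\ref{hartogs}. Then $\chi(f)=0$ unless $\chi(\p)=1$. Equivalently, $G_\p$ fixes $f$, and hence it fixes $c=fz$. We shall show that $f=0$.

Let $(E',S)$ be a level, $T$ auxiliary for $S$, and $E\subseteq E'$. Write $N=\Gal(E'/E)$ and $N_\p=N\cap G_{E',\p}$. The element $\delta_Tc_{E',S}$ is fixed by $N_\p$, so
\begin{equation}\label{divisible}
\delta_Tc_{E,S}=|N_\p|\sum_{g\in N/N_\p}g\,\delta_Tc_{E',S}\ \in\ |N_\p|\cdot U_{E',S,T}^{\,N}=|N_\p|\cdot U_{E,S,T}.
\end{equation}
Fix $\chi$ with $\chi(\p)=1$. There are three cases.

Suppose first that $k_\chi\not\subset k(\mu_{p^\infty})$. Let $(E,S)=(k_\chi,S_\chi)$, fix $T$ auxiliary for $S$, and take $\sigma$ and $\q\notin S\cup T$ as in Lemma~\ref{cheb}. As $\p$ splits completely in $E$, applying (\ref{divisible}) to the level $(Ek(\q),S\cup\{\q\})$ gives
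\[
(1-\sigma^{-1})\,\delta_Tc_{E,S}=\delta_Tc_{E,S\cup\{\q\}}\in p^nU_{E,S\cup\{\q\},T}.
\]
The quotient $U_{E,S\cup\{\q\},T}/U_{E,S,T}$ is torsion-free, so the left side lies in $p^nU_{E,S,T}$. It is independent of $n$, and therefore vanishes. Since $\chi(\sigma)\ne1$ and $e_\chi\delta_Tz_{E,S}\ne0$, we get $\chi(f)=0$.

Suppose next that $k_\chi\subset k(\mu_{p^\infty})$ and $p\nmid d_k$. Then $\p$ is totally ramified in $k(\mu_{p^\infty})$, so $\chi=1$. Applying (\ref{divisible}) with $E=k$, $S=\{\p\}$ and $E'$ running over the layers of $k_\infty$ gives $c_{k,\{\p\}}=0$. As $z_{k,\{\p\}}\ne0$, again $\chi(f)=0$.

Suppose finally that $k_\chi\subset k(\mu_{p^\infty})$ and $p\mid d_k$. By hypothesis, the image of $f$ on $G_{k(\mu_{p^\infty})}$ is a measure. It is fixed by the inertia group at $\p$, which contains a large element. It therefore vanishes by Lemma~\ref{haar}, and so $\chi(f)=0$.

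Thus $f=0$, and Theorem~\ref{main} is proved. \qed

\end{document}
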